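\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\la}{\lambda}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title[The hook length decomposition for symbols]
{A short proof of the hook length decomposition for symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessenrodt, Gramain and Olsson showed that the generalized hook lengths of a
$d$-symbol are those of its core together with modified hook lengths of its
quotient. We give a short proof of their theorem, including the bijection
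between the hooks and the rule for the signs. For each type of hook we compare
two sets $A$ and $B$ of integers. If $u=|A\setminus B|$ and $v=|B\setminus A|$,
then the symbol contributes $u$ hooks, the quotient $\min(u,v)$, and the core
$\max(u-v,0)$.
\end{abstract}

\keywords{Symbols, hooks, hook lengths, partitions, core, quotient}

\maketitle

Hooks in $d$-symbols appear in G.~Malle's formula for the unipotent degrees of
imprimitive complex reflection groups \cite{Ma}. C.~Bessenrodt, J.-B.~Gramain
and J.~B.~Olsson \cite{BGO} attached a family of length functions to these
hooks. They set up a bijection from the hooks of a symbol $S$ to the hooks of
its core $C$ and of its balanced quotient $Q$. Their main theorem
\cite[Theorems 3.2 and 3.3]{BGO} says that this bijection respects all the
length functions at once, provided that the lengths in $Q$ are shifted and
given suitable signs:
$$\cH^{\delta}(S)=\ov{\cH}^{\delta_S}(Q)\cup\cH^{\delta}(C).$$
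In particular the hook lengths of a partition include those of its $d$-core,
which explains a degree formula of Malle and Navarro \cite[Theorem 9.1]{MaNa}.

The theorem has been applied to bar lengths by Gramain and Olsson \cite{GO},
and to Schur elements by Chlouveraki, Gramain and Jacon \cite{CGJ}. The latter
paper also compares the hooks of \cite{BGO} with another kind of hook, by means
of a recursively defined injection. Both papers quote the decomposition from
\cite{BGO}, and the original proof is the only one known to us. It normalizes
each pair of $\beta$-sets in $S$ and sorts the hooks into cases according to
their position. The cases are treated once to count the hooks, and a second
time (there are then nine of them) to compare lengths and signs.

Here we replace the first analysis by the identity
$$u=\min(u,v)+\max(u-v,0),$$
whose three terms count hooks in $S$, $Q$ and $C$
(Proposition~\ref{count}). We replace the second by the remark that the length
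of a hook is an odd function of its type. No normalization is needed, and
neither short hooks nor hooks within a single $\beta$-set are treated
separately.

The idea of counting hooks by a difference of two sets comes from
\cite[Lemma 2.1]{BGO}, of which formula \eqref{diff} below is a translation
invariant form; the two opposite differences are compared in one of the cases
in \cite[Section 2]{BGO}. A minimum of two bead counts also occurs in Fayers's
work on the weight of a bipartition \cite{Fa}, and Chlouveraki and Jacon have
expressed such weights as numbers of hooks \cite{CJ}. Our proof of the main
theorem uses no result from these or any other papers.

Section~\ref{symbols} contains the definitions. The hooks are counted in
Section~\ref{types}, and the main theorem, Theorem~\ref{main}, is deduced in
Section~\ref{lengths}. In Section~\ref{partitions} we specialize to partitions.

\section{On symbols, cores and quotients}\label{symbols}

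We keep to the terminology of \cite{BGO}. Fix $d\in\N$, and write
$[s]=\{0,1,\ldots,s-1\}$ for $s\in\N_0$. In a union of multisets the
multiplicities are added.

A {\em $\beta$-set} is a finite set $X=\{a_1>\cdots>a_t\}\subset\N_0$. Its
partition $p(X)=(\la_1,\la_2,\ldots)$ is given by $\la_s=a_s-(t-s)$ for
$s\le t$, and $\la_s=0$ for $s>t$. On adjoining the negative integers to $X$ we
get the set
$$\wh X=X\cup\Z_{<0}=\{\la_s-s+|X| \mid s\in\N\}.$$
Hence, for $\beta$-sets $X$ and $Y$,
\begin{equation}\label{translate}
p(X)=p(Y)\quad\Longrightarrow\quad \wh X-|X|=\wh Y-|Y|.
\end{equation}

\begin{definition}
A {\em $d$-symbol} is a $d$-tuple $S=(X_0,\ldots,X_{d-1})$ of $\beta$-sets.
Put $x_i=|X_i|$.

(1) A {\em hook} in $S$ is a quadruple $(a,b,i,j)$ with $i,j\in[d]$,
$a\in X_i$ and $b\in\N_0\setminus X_j$, such that either $a>b$, or $a=b$ and
$i>j$. (Hooks with $a=b$ are called {\em short}.) The hooks in $S$ form the
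set $H(S)$.

(2) The {\em core} of $S$ is the symbol $C=([x_0],\ldots,[x_{d-1}])$.

(3) The {\em balanced quotient} of $S$ is the symbol $Q=(Y_0,\ldots,Y_{d-1})$
with $p(Y_i)=p(X_i)$ and $|Y_i|=r$ for all $i$, where $r$ is the largest number
of non-zero parts in any of the partitions $p(X_i)$.
\end{definition}

This notation remains in force throughout.

\begin{example}\label{ex1}
Let $d=2$ and $S=(\{1\},\{3,2,0\})$. The two partitions are $(1)$ and $(1,1)$,
so that $Q=(\{2,0\},\{2,1\})$ and $C=(\{0\},\{2,1,0\})$.
\end{example}

\section{Types of hooks and their correspondence}\label{types}

A {\em type} is a triple $\tau=(\ell,i,j)\in\Z\times[d]^2$ which is not of the
form $(0,i,i)$. It is {\em positive} if $\ell>0$, or if $\ell=0$ and $i>j$.
Its {\em opposite} and its {\em shift} are the types
$$-\tau=(-\ell,j,i),\qquad \tau_S=(\ell+x_i-x_j,\,i,\,j).$$
Exactly one of $\tau$ and $-\tau$ is positive.

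A hook $(a,b,i,j)$ has the positive type $(a-b,i,j)$. Let $H_\tau(S)$ be the
set of hooks of type $\tau$ in $S$. For every symbol $S$ and every positive
type we have
\begin{equation}\label{diff}
|H_{(\ell,i,j)}(S)|=|\wh X_i\setminus(\wh X_j+\ell)|.
\end{equation}
Indeed, $a\notin\wh X_j+\ell$ means that $b=a-\ell$ lies in
$\N_0\setminus X_j$. Then $a\ge0$, so that $a\in\wh X_i$ means $a\in X_i$.

\begin{definition}\label{universal}
The {\em modified type} of a hook of type $\sigma$ in $Q$ is the positive one
of $\sigma_S$ and $-\sigma_S$. Let $\ov H_\tau(Q)$ be the set of hooks of
modified type $\tau$ in $Q$. A bijection $\omega:H(S)\to H(Q)\sqcup H(C)$ is
{\em universal} if it maps $H_\tau(S)$ onto $\ov H_\tau(Q)\sqcup H_\tau(C)$ for
every positive type $\tau$.
\end{definition}

\begin{prop}\label{count}
Let $\tau=(\ell,i,j)$ be a positive type. Put $A=\wh X_i$, $B=\wh X_j+\ell$,
$u=|A\setminus B|$ and $v=|B\setminus A|$. Then
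$$|H_\tau(S)|=u,\qquad |\ov H_\tau(Q)|=\min(u,v),\qquad
|H_\tau(C)|=\max(u-v,0).$$
Consequently, a universal bijection exists.
\end{prop}

\begin{proof}
The sets $A$ and $B$ contain all negative integers, and they have $x_i$ and
$x_j+\ell$ further elements, respectively. Thus
$$m:=x_i-x_j-\ell=u-v.$$
By \eqref{diff} we have $|H_\tau(S)|=u$ and
$|H_\tau(C)|=|[x_i]\setminus[x_j+\ell]|=\max(m,0)$.

By \eqref{translate}, translation by $r-x_i$ takes $A$ to $\wh Y_i$ and $B$ to
$\wh Y_j-m$. Hence
$$u=|\wh Y_i\setminus(\wh Y_j-m)|,\qquad v=|\wh Y_j\setminus(\wh Y_i+m)|.$$
The solutions $\sigma$ of $\sigma_S=\pm\tau$ are the two opposite types
$(-m,i,j)$ and $(m,j,i)$, and $\ov H_\tau(Q)=H_\sigma(Q)$ for the positive one.
We apply \eqref{diff} to $Q$. If $(-m,i,j)$ is positive, we get $u$ hooks, and
$u-v=m\le0$. If $(m,j,i)$ is positive, we get $v$ hooks, and $u-v=m\ge0$. So
$|\ov H_\tau(Q)|=\min(u,v)$.

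Since $u=\min(u,v)+\max(u-v,0)$, we may choose a bijection
$H_\tau(S)\to\ov H_\tau(Q)\sqcup H_\tau(C)$ for each $\tau$. Together these
form a universal bijection.
\end{proof}

\begin{rem}
The universal bijections of Definition~\ref{universal} are exactly those
of \cite{BGO}. To see this, write $H^\ell_{ij}$ for $H_{(\ell,i,j)}$, and name
the indices so that $\Delta=x_i-x_j\ge0$. For positive $\tau$, our definition
prescribes the following images.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|l}
\tau & \ov H_\tau(Q)\sqcup H_\tau(C)\\ \hline
(\ell,i,j),\ \ell>\Delta & H^{\ell-\Delta}_{ij}(Q)\\
(\ell,i,j),\ \ell=\Delta & H^0_{ij}(Q)\text{ if }i>j,\quad
                           H^0_{ji}(Q)\text{ if }i<j\\
(\ell,i,j),\ \ell<\Delta & H^{\Delta-\ell}_{ji}(Q)\sqcup H^\ell_{ij}(C)\\
(\ell,j,i) & H^{\ell+\Delta}_{ji}(Q)
\end{array}
$$
These are the conditions of \cite[Remark 2.3]{BGO}, where the instances with
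$\ell=0$ or $i=j$ are listed on their own. We shall not use the table.
\end{rem}

\begin{example}\label{ex2}
The symbol of Example~\ref{ex1} has nine hooks, of seven types~$\tau$. Below,
$\sigma$ is the positive type with $\sigma_S=\pm\tau$.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|cc|c|cc}
\tau & u & v & \sigma & |\ov H_\tau(Q)| & |H_\tau(C)|\\ \hline
(0,1,0) & 3 & 1 & (2,0,1) & 1 & 2\\
(1,1,0) & 1 & 0 & (1,0,1) & 0 & 1\\
(2,1,0) & 1 & 1 & (0,1,0) & 1 & 0\\
(3,1,0) & 1 & 2 & (1,1,0) & 1 & 0\\
(1,0,0) & 1 & 2 & (1,0,0) & 1 & 0\\
(1,1,1) & 1 & 2 & (1,1,1) & 1 & 0\\
(2,1,1) & 1 & 3 & (2,1,1) & 1 & 0
\end{array}
$$
\end{example}

\section{Generalized hook lengths and their signs}\label{lengths}

A {\em $d$-hook data tuple} is a tuple $\delta=(c_0,\ldots,c_{d-1};k)$ of real
numbers with $k\ge0$. The {\em $\delta$-length} of a type, and of any hook of
that type, is
$$h^\delta(\ell,i,j)=k\ell+c_i-c_j.$$
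We write $\cH^\delta(S)$ for the multiset of $\delta$-lengths of the hooks in
$S$, and we put
$$\delta_S=(c_0+x_0k,\ldots,c_{d-1}+x_{d-1}k;k).$$
Directly from these definitions, every type $\sigma$ satisfies
\begin{equation}\label{odd}
h^{\delta_S}(\sigma)=h^\delta(\sigma_S),\qquad
h^\delta(-\sigma)=-h^\delta(\sigma).
\end{equation}

The {\em modified length} of a hook $y\in H(Q)$ of type $\sigma$ is
$$\ov h^{\delta_S}(y)=
\begin{cases}
\phantom{-}h^{\delta_S}(y) & \text{if $\sigma_S$ is positive,}\\
-h^{\delta_S}(y) & \text{otherwise,}
\end{cases}$$
and $\ov\cH^{\delta_S}(Q)$ is the multiset of all modified lengths. This is the
sign rule of \cite[Section 3]{BGO}. For let $\Delta=x_i-x_j\ge0$. A positive
type $(\ell,i,j)$ has the shift $(\ell+\Delta,i,j)$, which is always positive.
A positive type $(\ell,j,i)$ has the shift $(\ell-\Delta,j,i)$, which is
positive precisely when $\ell>\Delta$, or $\ell=\Delta$ and $i<j$. These are
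the types to which \cite{BGO} gives the plus sign.

\begin{theorem}[{\cite[Theorems 3.2 and 3.3]{BGO}}]\label{main}
Let $S$ be a $d$-symbol, with balanced quotient $Q$ and core $C$. There is a
universal bijection $\omega:H(S)\to H(Q)\sqcup H(C)$. For every such $\omega$,
every $d$-hook data tuple $\delta$ and every $z\in H(S)$,
$$h^\delta(z)=
\begin{cases}
\ov h^{\delta_S}(\omega(z)) & \text{if }\omega(z)\in H(Q),\\
h^\delta(\omega(z)) & \text{if }\omega(z)\in H(C).
\end{cases}$$
Therefore
$$\cH^\delta(S)=\ov\cH^{\delta_S}(Q)\cup\cH^\delta(C),$$
and in particular $\cH^\delta(C)\subseteq\cH^\delta(S)$.
\end{theorem}

\begin{proof}
Proposition~\ref{count} provides $\omega$. Let $z$ have type $\tau$. If
$\omega(z)\in H(C)$, then it has type $\tau$, and so the same length as $z$. If
$\omega(z)\in H(Q)$ has type $\sigma$, then $\tau=\varepsilon\sigma_S$, where
the sign $\varepsilon$ is $+$ exactly when $\sigma_S$ is positive.
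By~\eqref{odd},
\[
\ov h^{\delta_S}(\omega(z))=\varepsilon\,h^{\delta_S}(\sigma)
=h^\delta(\varepsilon\sigma_S)=h^\delta(z).\qedhere
\]
\end{proof}

\begin{rem}
The condition $k\ge0$ played no role, and the entries of $\delta$ may be taken
from any abelian group. Moreover, $\omega$ preserves the set $\{i,j\}$ of
indices of a hook. So the decomposition holds for each such set separately,
which is the refinement needed in \cite{GO}.
\end{rem}

\section{Hook lengths in partitions}\label{partitions}

Let $X$ be a $\beta$-set, let $\la=p(X)$, and let $S$ be the $d$-symbol with
$X_i=\{a\in\N_0\mid da+i\in X\}$. We use two standard facts
\cite[Section 2.7]{JK}. First, the multiset $\cH(\la)$ of hook lengths of $\la$
consists of the positive differences between an element of $X$ and an element
of $\N_0\setminus X$. Second, the set $\{da+i\mid i\in[d],\ a\in[x_i]\}$, whose
symbol is $C$, is a $\beta$-set for the $d$-core $\la_{(d)}$ of $\la$.

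Put $\delta^*=(0,1,\ldots,d-1;d)$. A type is positive if and only if its
$\delta^*$-length $d\ell+i-j$ is positive. The two facts therefore say that
$\cH(\la)=\cH^{\delta^*}(S)$ and $\cH(\la_{(d)})=\cH^{\delta^*}(C)$. We recover
\cite[Theorem 4.4]{BGO}, together with a formula for the multiplicities.

\begin{theorem}\label{part}
Let $\mathcal R$ be the multiset of the numbers $|h^{\delta^*_S}(y)|$,
$y\in H(Q)$. Then
$$\cH(\la)=\cH(\la_{(d)})\cup\mathcal R.$$
The multiplicity of $s\in\N$ in $\mathcal R$ is
$\sum_{i\in[d]}\min(u_i,v_i)$, where $u_i$ and $v_i$ count the integers
congruent to $i$ modulo $d$ in $\wh X\setminus(\wh X+s)$ and in
$(\wh X+s)\setminus\wh X$, respectively.
\end{theorem}

\begin{proof}
By \eqref{odd}, $\ov h^{\delta^*_S}(y)$ is the $\delta^*$-length of the
modified type of $y$. It is thus positive and equal to $|h^{\delta^*_S}(y)|$,
and Theorem~\ref{main} gives the decomposition. For each $i\in[d]$ there is
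exactly one type $(\ell,i,j)$ with $d\ell+i-j=s$. The map $a\mapsto da+i$ takes
$\wh X_i$ and $\wh X_j+\ell$ onto the sets of integers congruent to $i$ in
$\wh X$ and in $\wh X+s$. By Proposition~\ref{count}, there are
$\min(u_i,v_i)$ hooks of this modified type in $Q$.
\end{proof}

\begin{example}
The symbol of Examples~\ref{ex1} and \ref{ex2} belongs to $X=\{7,5,2,1\}$ and
$\la=(4,3,1,1)$. Here $\delta^*_S=(2,7;2)$, and the six hooks of $Q$ have the
$\delta^*_S$-lengths $-1,5,7,2,2,4$. Their absolute values, together with the
hook lengths $3,1,1$ of $\la_{(2)}=(2,1)$, make up
$\cH(\la)=\{7,5,4,3,2,2,1,1,1\}$.
\end{example}

By the hook formula \cite[2.3.21]{JK}, the irreducible character $\chi_\la$ of
the symmetric group has degree $|\la|!/\prod_{h\in\cH(\la)}h$. Applying this to
$\la$ and to $\la_{(d)}$, we obtain the formula of Malle and Navarro in the
general form given to it in \cite[Corollary 4.12]{BGO}.

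\begin{cor}
With $\mathcal R$ as in Theorem~\ref{part},
$$\chi_\la(1)=\frac{|\la|!}{|\la_{(d)}|!}\cdot
\frac{\chi_{\la_{(d)}}(1)}{\prod_{h\in\mathcal R}h}.$$
\end{cor}

\end{document}
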